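\documentclass[11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{Killing foliations, flat bundles, and quasifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C12; 57R30}
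\keywords{Killing foliation, quasifold, Bott connection, diffeology}

\begin{abstract}
By a theorem of Lin and Miyamoto, the leaf space of a complete Killing foliation whose structure algebra acts completely is a diffeological quasifold, and its holonomy groupoid is locally Morita equivalent to an affine action groupoid. We give a short proof. Adjoining suitable transverse Killing fields to the foliation turns a given leaf closure into a leaf, so its normal bundle is flat. The charts are then given by parallel transport and by the primitive of a closed $1$-form. We also see that the groups act by Euclidean isometries, and that completeness of the action need not be assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The leaves of a foliation $(M,\F)$ are manifolds, but the space $M/\F$ of all leaves is usually singular. For a Riemannian foliation with compact leaves the singularities are mild, since Reeb stability makes $M/\F$ an orbifold \cite[Theorems 2.6 and 2.15]{MM03}. Once leaves accumulate, finite groups no longer suffice. The lines of irrational slope $\lambda$ on the $2$-torus, for instance, have leaf space $\R/(\Z+\lambda\Z)$. This is one of Prato's quasifolds \cite{Pr01}, whose local models are quotients by countable groups of affine maps. Its topology is trivial, and its smooth structure is recorded by a diffeology \cite{IZP}.

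Lin and Miyamoto \cite{LM} discovered that this example is typical of Killing foliations, a class which contains every complete Riemannian foliation of a simply-connected manifold. The purpose of this article is to give a short proof of their theorem, in the following form.

\begin{thm}\label{thm:intro}
The leaf space of a complete Killing foliation of a connected manifold is a diffeological quasifold.
\end{thm}

The same charts describe the holonomy groupoid.

\begin{cor}\label{cor:intro}
Every leaf of such a foliation has a saturated open neighbourhood over which the holonomy groupoid is Morita equivalent to the action groupoid of a countable group of isometries of Euclidean space.
\end{cor}

The precise versions are Theorem \ref{thm:main} and Corollary \ref{cor:main}. They contain all the assertions of \cite[Theorem 6.2 and Corollary 6.3]{LM}. There the transverse action of the structure algebra is assumed to be complete, which turns out to be automatic (Lemma \ref{lem:length}).

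The proof rests on one observation: \emph{each leaf closure $X$ is a leaf of a larger foliation defined near $X$}. This foliation is spanned by $\F$ and by $r$ commuting transverse fields, where $r$ is the codimension of $\F$ in $X$. The normal bundle of a leaf is flat, so over the universal cover $\hat X$ the bundle $NX$ becomes a product $\hat X\times E_0$. The $1$-forms on $X$ dual to the $r$ fields are closed, so they have a primitive $D:\hat X\to\R^r$. The chart comes from the map
\[
  \hat X\times E_0\to\R^r\times E_0,\qquad (\hat x,v)\mapsto (D(\hat x),v).
\]
A deck transformation changes $D$ by a constant and changes $v$ by a linear map. This is why the model is affine.

As in \cite{LM}, we pass from $M$ to $NX$ and then to its universal cover, since the precise statement is about these spaces. The saving is in the construction of the affine model, where we need no frame bundle, Darboux cover, quotient of a foliated principal bundle, or integration of a Lie algebra action. Beyond textbook material, we quote only Reinhart's theorem on geodesics and Molino's description of leaf closures, which underlies the definition of a Killing foliation. No result of \cite{LM} is used. An earlier local model, not affine on its face, is due to Haefliger \cite{H88}. Section \ref{sec:comparison} compares the approaches and gives the sources of our ingredients.

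The article is organized as follows. Section \ref{sec:background} fixes our conventions on quasifolds and foliations. Section \ref{sec:riemannian} recalls the theorems of Reinhart and Molino and constructs a tube around a leaf closure. Section \ref{sec:developable} computes the leaf space of a foliation covered by a product. Section \ref{sec:killing} proves the main theorem.

\section{Quasifolds and transverse geometry}\label{sec:background}

Manifolds are Hausdorff and second-countable, so their fundamental groups are countable. A quotient $Y/{\sim}$ of a manifold carries the \define{quotient diffeology} \cite{IZ13}: its plots are the maps from open subsets of Cartesian spaces that lift locally to smooth maps into $Y$. Its D-topology is the quotient topology. A surjective submersion $Y'\to Y$ has local sections through every point, so $Y'\to Y/{\sim}$ induces the same diffeology as $Y\to Y/{\sim}$.

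\begin{defn}[{\cite[Section 2]{LM}, cf.\ \cite{IZP}}]
A second-countable diffeological space is a \define{diffeological quasifold} of dimension $n$ if it is covered by D-open sets diffeomorphic to quotients $U/\Gamma$, with $\Gamma\leq\Aff(\R^n)$ countable and $U\subseteq\R^n$ open and invariant.
\end{defn}

Let $(M,\F)$ be a foliated manifold. The projection $M\to M/\F$ is open, so $M/\F$ is second-countable. If $V\subseteq M$ is open and \define{saturated} (a union of leaves), then $V/\F$ is a D-open subspace of $M/\F$, and $\Hol(\F)|_V=\Hol(\F|_V)$, where $\Hol$ denotes the holonomy groupoid.

A \define{complete transversal} is an immersion $j:T\to M$ which is transverse to $\F$, has $\dim T=\operatorname{codim}\F$, and meets every leaf. Sliding along a leafwise path from $j(a)$ to $j(b)$ gives a \define{holonomy germ} $(T,a)\to(T,b)$. The \'etale groupoid of these germs is the pullback of $\Hol(\F)$ along $j$, and so is Morita equivalent to $\Hol(\F)$ \cite[Chapter 5]{MM03}.

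We write $\fk X(\F)$ for the vector fields tangent to the leaves. A vector field $Z$ is \define{foliate} if $[Z,\fk X(\F)]\subseteq\fk X(\F)$. Equivalently, it is projectable along the local submersions defining $\F$; its flow then takes leaves to leaves. A \define{transverse field} is a foliate field modulo $\fk X(\F)$.

The derivatives of the flows of fields in $\fk X(\F)$ act on $N\F:=TM/T\F$, and their orbits form the \define{lifted foliation} $\F_{N\F}$. If the plaques in an open set $W$ are the fibers of a submersion $s:W\to S$, then the plaques of $\F_{N\F}$ over $W$ are the fibers of $ds:N\F|_W\to TS$. Each leaf of $\F_{N\F}$ covers a leaf of $\F$.

Similarly, the flow of a vector field tangent to a submanifold $X$ induces a \define{linearized flow} on $NX:=TM|_X/TX$. When $X$ is saturated, the linearized flows of the fields in $\fk X(\F)$ sweep out a foliation $\F_{NX}$ of $NX$, whose leaves cover those of $\F|_X$. When $X$ is a single leaf of a foliation $\G$, the formula
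\[
  \nabla_Z(Y \bmod TX):=[Z,Y] \bmod TX,\qquad Z\in\fk X(\G),
\]
defines the \define{Bott connection} on $NX$ \cite{B72}. It is flat by the Jacobi identity. Since $\nabla_Z$ is a Lie derivative, the horizontal lift of $Z|_X$ generates the linearized flow of $Z$.

\section{Riemannian foliations and their leaf closures}\label{sec:riemannian}

A Riemannian metric on $M$ is \define{bundle-like} if $\F$ is locally given by the fibers of Riemannian submersions. The foliation is a \define{complete Riemannian foliation} if it has a complete bundle-like metric. From now on $M$ is connected and such a metric is fixed.

We identify $N\F$ with $T\F^\perp$. The induced metric on $N\F$, called the transverse metric, is invariant under the flows of fields in $\fk X(\F)$. Hence length is constant on the leaves of $\F_{N\F}$. For a saturated submanifold $X$, these flows preserve $TX/T\F$, and therefore also its orthogonal complement in $N\F|_X$. So we may identify $NX$ with $TX^\perp\subseteq N\F$, and then $\F_{NX}$ is the restriction of $\F_{N\F}$.

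Reinhart \cite{R59} proved that a geodesic which is perpendicular to one leaf is perpendicular to every leaf it meets, and that the local Riemannian submersions map it to geodesics. We use this in the following form.

\begin{lem}\label{lem:exp}
The map $\exp:N\F\to M$ takes each leaf of $\F_{N\F}$ into a leaf of $\F$.
\end{lem}
\begin{proof}
By Reinhart's theorem, the geodesic spray restricts to a complete vector field on $N\F$, which projects along each $ds:N\F|_W\to TS$ to the spray of $S$. It is therefore foliate for $\F_{N\F}$. Now $\exp$ is its time-one flow followed by the bundle projection, and both maps take leaves to leaves.
\end{proof}

\subsection{Killing foliations}

A transverse field is \define{Killing} if the flows of its representatives preserve the transverse metric. Molino attaches to $\F$ a locally constant sheaf of Lie algebras of transverse Killing fields. The foliation is \define{Killing} if this sheaf is constant, and the global sections then form the \define{structure algebra} $\fk g$. For $\xi\in\fk g$, let $\xi_M$ be the foliate vector field that represents $\xi$ and is perpendicular to the leaves. The next statement is all we need from this theory; see also \cite[Section 4]{GT18} and \cite{AC22}.

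\begin{thm}[{Molino \cite[Lemma 5.1 and Theorem 5.2]{Mo88}}]\label{thm:molino}
The closure $X$ of a leaf of a complete Riemannian foliation is a connected, saturated, embedded submanifold. If the foliation is Killing, then $\fk g$ is finite-dimensional and abelian, and
\[
  T_xX=T_x\F\oplus\{\xi_M(x)\mid\xi\in\fk g\}\quad\text{for all }x\in X.
\]
\end{thm}

\begin{lem}\label{lem:length}
For $\xi\in\fk g$, the function $|\xi_M|$ is constant on each leaf closure, and $\xi_M$ is complete. In particular, the transverse action of $\fk g$ is complete.
\end{lem}
\begin{proof}
The field $\xi_M$ is perpendicular to the leaves and projectable along the local Riemannian submersions. So $|\xi_M|$ is constant on leaves, and by continuity on their closures. By Theorem \ref{thm:molino}, each integral curve stays in one leaf closure. It thus has constant speed, and is defined for all time because the metric is complete.
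\end{proof}

\subsection{Tubular neighbourhoods}

Let $X$ be an embedded submanifold which is closed as a subset of $M$, and let $\delta$ be the distance to $X$. Call $v\in NX$ \define{minimizing} if $\delta(\exp v)=|v|$. Three textbook facts hold in any complete Riemannian manifold (see \cite[Chapter 11]{BC64} or \cite[Chapter III]{S96}).
\begin{enumerate}[label=(\roman*)]
\item Every point of $M$ is $\exp v$ for some minimizing $v$.
\item For each $x\in X$, all sufficiently short vectors in $N_xX$ are minimizing.
\item If $tv$ is minimizing for some $t>1$, then $\exp:NX\to M$ is a local diffeomorphism at $v$, and no other minimizing vector has image $\exp v$.
\end{enumerate}
The last one says that a geodesic does not minimize past a focal point, or past a point reached by a second minimizing geodesic.

\begin{prop}\label{prop:tube}
Let $X$ be the closure of a leaf $L$ of a complete Riemannian foliation. Then $X$ has a saturated open neighbourhood $V$ such that $(V,\F|_V)$ is isomorphic to $(NX,\F_{NX})$, with $X$ corresponding to the zero section.
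\end{prop}
\begin{proof}
We first check that $\delta$ is constant on leaves. Let $y$ and $y'$ lie on one leaf. Reversing the geodesic given by (i), we get $w\in T_yM$ with $|w|=\delta(y)$ and $\exp w\in X$. This geodesic is perpendicular to $X$, hence to the leaves, so $w\in N\F$. The leaf of $\F_{N\F}$ through $w$ contains a vector $w'$ based at $y'$. We have $|w'|=|w|$, and $\exp w'\in X$ by Lemma \ref{lem:exp}. Thus $\delta(y')\leq\delta(y)$, and equality follows by symmetry.

By Lemma \ref{lem:exp} again, the continuous function $|v|-\delta(\exp v)$ on $NX$ is constant on the leaves of $\F_{NX}$. Fix $x\in L$. By (ii), for some $\epsilon>0$ this function vanishes on the part of $B:=\{v\in NX\mid |v|<\epsilon\}$ over $x$. It then vanishes on the part of $B$ over $L$, and so on all of $B$ by density.

Every vector in $B$ is therefore minimizing. By (i) and (iii), $\exp$ is a diffeomorphism from $B$ onto the saturated open set $V:=\{\delta<\epsilon\}$. It takes leaves into leaves of the same dimension, so it is an isomorphism of foliations. Finally, $v\mapsto\epsilon v/\sqrt{\epsilon^2+|v|^2}$ is a diffeomorphism $NX\to B$. It commutes with linear isometries between fibers, so it preserves $\F_{NX}$.
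\end{proof}

\section{The leaf space of a foliation covered by a product}\label{sec:developable}

A foliation is \define{developable} if its pullback to some covering space is given by the fibers of a surjective submersion with connected fibers, called the \define{developing map}. We only meet the case in which this map is a projection.

\begin{prop}\label{prop:develop}
Let $(Y,\F)$ be a foliated manifold and $p:\hat L\times E\to Y$ a Galois cover with deck group $\Pi$, where $\hat L$ is connected and $E$ is a vector space. Suppose that the leaves of $p^*\F$ are the fibers of the projection $q:\hat L\times E\to E$, and that $q$ is equivariant for an affine action of $\Pi$ on $E$. Let $\Gamma$ be the image of $\Pi$ in $\Aff(E)$. Then $Y/\F$ is diffeomorphic to $E/\Gamma$, and $\Hol(\F)$ is Morita equivalent to $\Gamma\ltimes E$.
\end{prop}
\begin{proof}
Fix $\ell\in\hat L$ and consider the complete transversal $j:E\to Y$, $j(a):=p(\ell,a)$. A leafwise path from $j(a)$ to $j(b)$ lifts to a path in $q^{-1}(a)$ from $(\ell,a)$ to $\tau^{-1}(\ell,b)$, for some $\tau\in\Pi$. Applying $q$ gives $b=\tau a$. Sliding along the lifted path preserves $q$, so for $a'$ near $a$ it carries $(\ell,a')$ to $\tau^{-1}(\ell,\tau a')$. Hence the holonomy germ of the path is the germ of $\tau$ at $a$. Every pair $(\tau,a)$ arises in this way, because $q^{-1}(a)$ is connected.

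The holonomy germs are thus exactly the germs of elements of $\Gamma$. An affine map is determined by any one of its germs, so these germs form the groupoid $\Gamma\ltimes E$. This gives the Morita equivalence. We also see that $j(a)$ and $j(b)$ share a leaf if and only if $b\in\Gamma a$. So the maps from $\hat L\times E$ onto $Y/\F$ and onto $E/\Gamma$ have the same fibers. As $p$ and $q$ are surjective submersions, the resulting bijection is a diffeomorphism.
\end{proof}

\section{The leaf space of a Killing foliation}\label{sec:killing}

For an abelian Lie algebra $\fk h$, a \define{complete $\fk h$-Lie foliation} is a foliation whose normal bundle is framed by $\dim\fk h$ commuting transverse fields with complete representatives.

\begin{thm}\label{thm:main}
Let $(M,\F)$ be a complete Killing foliation of a connected manifold, with structure algebra $\fk g$. Then $M/\F$ is a diffeological quasifold.

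In detail, let $X$ be the closure of a leaf, $p:\hat X\to X$ its universal cover, $\hat E:=p^*NX$, and $E_0$ a fiber of $NX$.
\begin{enumerate}[label=(\alph*)]
\item The stabilizer $\fk k:=\{\xi\in\fk g\mid\xi_M(x)=0\}$ is the same for all $x\in X$, and $\F|_X$ is a complete $\fk h$-Lie foliation for $\fk h:=\fk g/\fk k$. In particular, $r:=\dim\fk h$ is the codimension of $\F|_X$ in $X$.
\item Put $H:=(\R^r,+)$ and $E:=H\times E_0$, a vector bundle over $H$ whose rank is the codimension of $X$. There are a connected manifold $\hat L$ and a diffeomorphism $\hat E\cong\hat L\times E$ under which the leaves of the pullback of $\F_{NX}$ are the fibers of the projection $q:\hat E\to E$. Thus $\F_{NX}$ is developable on the cover $\hat E\to NX$, with developing map $q$.
\item There are homomorphisms $\psi:\pi_1(X)\to H$ and $\rho:\pi_1(X)\to O(E_0)$ such that $q$ is equivariant for the affine action
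\[
  \tau\cdot(h,v)=\bigl(h+\psi(\tau),\,\rho(\tau)v\bigr)
\]
of $\pi_1(X)$ on $E$.
\end{enumerate}
\end{thm}

We first record what (b) and (c) say about $M$ itself. Let $\pi_1(X)_{\mathrm{eff}}$ be the image of $\pi_1(X)$ in $H\times O(E_0)$. It is a countable group of Euclidean isometries of $E$.

\begin{cor}\label{cor:main}
The leaf closure $X$ has a saturated tubular neighbourhood $V$ such that $V/\F$ is diffeomorphic to $E/\pi_1(X)_{\mathrm{eff}}$, and $\Hol(\F)|_V$ is Morita equivalent to $\pi_1(X)_{\mathrm{eff}}\ltimes E$.
\end{cor}
\begin{proof}
Take $V\cong NX$ from Proposition \ref{prop:tube}. By (b) and (c), Proposition \ref{prop:develop} applies to the Galois cover $\hat E\to NX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $V/\F$ of the corollary form a D-open cover of $M/\F$, and $\dim E=\operatorname{codim}\F$ for each of them. So it suffices to prove (a), (b) and (c).

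By Lemma \ref{lem:length}, a field $\xi_M$ that vanishes at one point of $X$ vanishes on $X$. Thus $\fk k$ does not depend on $x$. Choose $\xi_1,\dots,\xi_r\in\fk g$ projecting to a basis of $\fk h$, and put $Z_i:=(\xi_i)_M$. These fields are complete, they are linearly independent at each point of $X$, and by Theorem \ref{thm:molino}
\begin{equation}\label{eq:span}
  TX=T\F|_X\oplus\R Z_1\oplus\dots\oplus\R Z_r.
\end{equation}
Let $\fk a$ be the real vector space spanned by $\fk X(\F)$ and the $Z_i$. Since the $Z_i$ are foliate and $\fk g$ is abelian,
\begin{equation}\label{eq:bracket}
  [\fk a,\fk a]\subseteq\fk X(\F).
\end{equation}
This proves (a). We now apply \eqref{eq:bracket} twice, once normal to $X$ and once along $X$.

\smallskip
\emph{Normal to $X$.} On the open neighbourhood of $X$ where the $Z_i$ are linearly independent, $\fk a$ spans a subbundle of $TM$. By \eqref{eq:bracket} it is tangent to a foliation $\G$, and by \eqref{eq:span} the closed connected submanifold $X$ is a leaf of $\G$. Give $NX$ the flat Bott connection of $\G$. Its horizontal distribution is spanned by the generators of the linearized flows of the fields in $\fk a$. These flows preserve $X$ and the transverse metric, so parallel transport is orthogonal. Since $\fk X(\F)\subseteq\fk a$, the distribution $T\F_{NX}$ is the horizontal lift of $T\F|_X$.

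As $\hat X$ is simply-connected, parallel transport trivializes $\hat E=\hat X\times E_0$. Deck transformations preserve the metric and take parallel sections to parallel sections, so they act by
\[
  \tau\cdot(\hat x,v)=(\tau\hat x,\rho(\tau)v)
\]
for a homomorphism $\rho:\pi_1(X)\to O(E_0)$. The leaves of the pullback of $\F_{NX}$ are the products of a leaf of $\hat\F:=p^*(\F|_X)$ with a point of $E_0$.

\smallskip
\emph{Along $X$.} Let $\alpha$ be the $\R^r$-valued $1$-form on $X$ which vanishes on $T\F$ and sends $Z_1,\dots,Z_r$ to the standard basis. For $Z,Z'\in\fk a$, the functions $\alpha(Z)$ and $\alpha(Z')$ are constant, and $\alpha([Z,Z'])=0$ by \eqref{eq:bracket}. Hence $d\alpha=0$, and $p^*\alpha=dD$ for a submersion $D:\hat X\to H$ with $\ker dD=T\hat\F$. For $\tau\in\pi_1(X)$, the function $D\circ\tau-D$ has zero derivative. So it is a constant $\psi(\tau)$, and $\psi$ is a homomorphism.

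Let $\varphi^i_t$ be the flow of the lift of $Z_i|_X$ to $\hat X$, and for $h\in H$ put $\varphi_h:=\varphi^1_{h_1}\circ\dots\circ\varphi^r_{h_r}$. Then $D\circ\varphi_h=D+h$. With $\hat L:=D^{-1}(0)$, the map
\[
  \hat L\times H\to\hat X,\qquad(\ell,h)\mapsto\varphi_h(\ell)
\]
is therefore a diffeomorphism, with inverse $\hat x\mapsto\bigl(\varphi_{D(\hat x)}^{-1}(\hat x),D(\hat x)\bigr)$. Since $\hat X$ is connected, so is $\hat L$. Thus the leaves of $\hat\F$ are exactly the fibers of $D$.

\smallskip
Together the two steps give $\hat E=\hat X\times E_0\cong\hat L\times H\times E_0$. The projection $q(\hat x,v)=(D(\hat x),v)$ is a vector bundle map over $D$, its fibers are the leaves, and
\[
  q\bigl(\tau\cdot(\hat x,v)\bigr)=\bigl(D(\hat x)+\psi(\tau),\,\rho(\tau)v\bigr).
\]
This proves (b) and (c).
\end{proof}

If the leaf is dense, then $E_0=0$, and $M/\F$ is $\R^r$ modulo the periods of $\alpha$. If the leaf is closed, then $r=0$, and $\rho$ is its linear holonomy. Here is an example in which both $\psi$ and $\rho$ appear.

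\begin{ex}
On $M=(\R^2/\Z^2)\times\C$, let $\F$ be given by the isometric flow of $\partial_x+\lambda\partial_y+\mu\partial_\theta$, where $\partial_\theta$ generates the rotations of $\C$, and $1,\lambda,\mu/2\pi$ are independent over $\mathbb Q$. The structure algebra is spanned by the classes of $\partial_y$ and $\partial_\theta$. For the leaf closure $X=(\R^2/\Z^2)\times\{0\}$, the stabilizer $\fk k$ is spanned by $\partial_\theta$, and we take $\xi_1$ to be the class of $\partial_y$. Then $\G$ is spanned by $\partial_y$ and $\partial_x+\mu\partial_\theta$. The parallel sections are $z=e^{i\mu x}v$, and $\alpha=dy-\lambda\,dx$. Hence $q(x,y,z)=(y-\lambda x,e^{-i\mu x}z)$, and $(m,n)\in\Z^2$ acts on $\R\times\C$ by
\[
  (h,v)\mapsto(h+n-\lambda m,\;e^{-i\mu m}v).
\]
\end{ex}

\subsection{Comparison to earlier work}\label{sec:comparison}

Lin and Miyamoto \cite{LM} construct $E$ first and trivialize it afterwards. They show that $\fk k$ is constant by lifting to the transverse frame bundle. They develop $\F|_X$ with Fedida's theorem \cite{F71}, and use a homotopy exact sequence to see that the leaves in $\hat X$ are simply-connected. A theorem on quotients of foliated principal bundles then makes the leaf space of $\hat E$ a vector bundle over $H$. Finally they integrate an $\fk h$-action on this bundle by the Lie--Palais theorem, and use it to trivialize $E$ equivariantly.

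In our proof $\hat E$ is trivialized before any quotient is taken. Its leaf space is then visibly $H\times E_0$, and the affine action can be read off. The constancy of $\fk k$ reduces to the constancy of a length.

Haefliger \cite{H88} classifies complete pseudogroups of local isometries near an orbit closure. For a Killing foliation his model is a dense subgroup of a Lie group $G$ acting on a homogeneous vector bundle over $G/K$; see \cite[Section 6.1]{LM}. It is built from the closure of the holonomy pseudogroup, which we do not need.

Several ingredients above are known. The distribution spanned by a foliation and a transverse action is a standard tool in the work of Goertsches and T\"oben \cite{GT18} and of Lin and Sjamaar \cite{LS20}. What we add is to take it for a complement of $\fk k$ and to use its Bott connection. The splitting $\hat X\cong\hat L\times H$ is the classical argument for closed $1$-forms, that is, the abelian case of Fedida's theorem. Proposition \ref{prop:develop} is a special case of the results in \cite[Section 5]{LM}. Tubes as in Proposition \ref{prop:tube} are obtained in \cite{LM} by appeal to an adaptation of \cite[Proposition 3.3.4]{LS20}, and tubes of constant radius around closed leaves of singular Riemannian foliations appear in Mendes and Radeschi \cite{MR19}. We have included proofs of these facts so that the whole argument is in view.

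\end{document}
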